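# COMPLEX EXPONENTS IN EXPANSION-MODIFICATION SYSTEMS: THE CORRELATION FUNCTION FOR EVERY MUTATION PROBABILITY.

Claude

*Autonomous unpublished manuscript*

Abstract.

The decay of the correlation function in Li's expansion-modification system is determined for every mutation probability $p$. For $p\ne 1/2,\,2/3$ a complete asymptotic expansion is proved, with explicit exponents and constants. Infinitely many complex exponents are always present. The exponent conjectured by Salgado-García and Ugalde is confirmed, and their two-sided bound is shown to fail on whole intervals of $p$. Where the power law disappears, three terms of the logarithm of the envelope are obtained. The expansion also holds for any finite alphabet with reversible point mutations.

## 1 Introduction.

The bases of a DNA molecule remain correlated over very long distances [Li & Kaneko, 1992], [Peng et al., 1992], [Voss, 1992]. A minimal mechanism for this was proposed in [Li, 1989], [Li, 1991a]: at each step every binary symbol is flipped with probability $p$ and is otherwise duplicated.

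In [Mansilla & Cocho, 1998] it is argued that the correlation function of this model is a sum $\sum_i K_i/d^{\varphi_i(d)}$ with several characteristic exponents. Upper and lower estimates of the $\varphi_i$ are given for $0.08\le p\le 0.25$, but the exponents are not determined. A continuous-time variant is solved in [Messer et al., 2005]; it obeys an asymptotically pure power law.

The sharpest theorem that we know for the original model is in [Salgado-García & Ugalde, 2013]. For the correlation with the first symbol, and for $p$ below a threshold $p^*<1/2$, it gives bounds $c_1d^{-\beta}\le\Gamma(d)\le c_2d^{-\beta}$ with an explicit $\beta$. Those authors conjecture that the scaling and the exponent extend to the other values of $p$. They also observe numerically a decay faster than any power at $p=1/2$ and $p=2/3$.

The aim of this paper is to treat every $p\in(0,1)$. We do so for the *bulk* correlation, averaged along the sequence, and for the *edge* correlation, taken with the first symbol. Put $m=2-p$ and

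$$\beta_{\rm bulk}=2-\frac{2\ln|2-3p|}{\ln m},\qquad \beta_{\rm edge}=1-\frac{\ln|(1-2p)(2-3p)|}{\ln m}. \tag{1.1}$$

We prove the following.

1) Whenever $\beta$ is finite, $\Gamma(d)$ has a complete expansion in powers $d^{-\beta_k-l}$, with $k\in\mathbb Z$, $l\ge0$ and $\operatorname{Re}\beta_k=\beta$. Infinitely many $\beta_k$ occur, for every such $p$. Thus $\Gamma(d)=d^{-\beta}(\Psi(\log_m d)+O(1/d))$, where $\Psi$ is periodic and never constant (Theorem 4.1).

2) When $\beta=\infty$, the envelope of $\Gamma(d)$ is $d^{\kappa+o(1)}\exp(-\tfrac c2\ln^2(d/\ln d))$, with $c$ and $\kappa$ identified (Theorem 5.2).

3) In the bulk $\Psi>0$ for $p\le1/2$. At the edge $\Psi$ changes sign for $1/2<p<2/3$, and also on an interval just below $1/2$ (Theorem 6.1).

We study a linear functional equation near a repelling fixed point. Periodic amplitudes in such equations are classical [Odlyzko, 1982], [Derrida et al., 1984], [Teufl, 2007], [Costin & Giacomin, 2013]. Complete series of the type in 1) are derived for a related equation in [Kutsenko, 2023a], where the extension to linear equations like ours is also indicated. We take from these works the linearizing variable, and from [Kutsenko, 2023b], [Kutsenko, 2026] the critical angle of the Julia set. The main difficulties here are to exclude cancellation for each individual $p$, to treat $\beta=\infty$, and to decide the sign.

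The paper is arranged as follows. Sec. 2 derives the functional equation and Sec. 3 reduces it to a simpler one. Statements 1), 2) and 3) are proved in Secs. 4, 5 and 6. Secs. 7 and 8 contain the discussion and the conclusion. One lemma is proved in Appendix A.

## 2 Some Preliminary Definitions.

Throughout, $0<p<1$ and

$$q=1-p,\qquad m=2-p,\qquad L=\ln m,\qquad f(z)=pz+qz^2 .$$

Let $\Pi$ be an irreducible stochastic matrix on a finite alphabet, reversible with respect to the probability vector $\pi$. The sequence $x^{t+1}$ is obtained from $x^t=x^t_0x^t_1\cdots$ by rewriting all symbols independently. With probability $q$ the symbol $\alpha$ becomes $\alpha\alpha$. With probability $p$ it becomes one symbol drawn from $\Pi(\alpha,\cdot)$. We start from a constant sequence.

Fix a real orthonormal basis of $L^2(\pi)$ consisting of eigenvectors of $\Pi$ and containing the constant $1$. The other eigenvectors $v$ have eigenvalues $\mu\in[-1,1)$. In Li's model $\Pi$ is the flip, $v=\pm1$ and $\mu=-1$.

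**Definition 2.1**: For basis vectors $v,v'$ and $d\ge0$, put

$$\Gamma^t(d)=\lim_{N\to\infty}\frac1N\sum_{i<N}v(x^t_i)v'(x^t_{i+d})\quad\text{(bulk)},\qquad \Gamma^t(d)=\mathbb E\,[v(x^t_0)v'(x^t_d)]\quad\text{(edge)}.$$

**Proposition 2.2**: The limits $\Gamma(d)=\lim_t\Gamma^t(d)$ exist, and they vanish if $v\ne v'$. If $v=v'$ has eigenvalue $\mu$, then $H(z)=\sum_{d\ge1}\Gamma(d)z^{d-1}$ satisfies

$$H(z)=b+A(z)H(f(z)), \tag{2.1}$$

where

$$b=\frac qm,\quad A=\frac{(qz+q+p\mu)^2}{m}\quad\text{(bulk)};\qquad b=q,\quad A=(qz+p\mu)(qz+q+p\mu)\quad\text{(edge)}.$$

**Proof**: Two symbols of $x^{t+1}$ descend either from one duplicated parent or from two parents at a distance $d'\ge1$. In the second case, the offspring of the $d'-1$ intermediate parents have a total length with generating function $f^{d'-1}$.

Sum over the choice of a child of the left parent, marking by $z$ a sibling that lies inside the pair. In expectation this multiplies $v$ by $qz+q+p\mu$. The right parent gives $qz+q+p\mu'$, where $\mu'$ is the eigenvalue of $v'$. The length of the sequence grows by the factor $m$. The strong law for bounded, finitely dependent variables shows, by induction on $t$, that the bulk averages exist almost surely and that

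$$mH^{t+1}(z)=q\Gamma^t(0)+(qz+q+p\mu)(qz+q+p\mu')H^t(f(z)).$$

At the edge the left symbol must be the first child. Its factor is therefore $qz+p\mu$, and the factor $m$ is absent.

The one-symbol laws evolve by the primitive matrices $(2qI+p\Pi)/m$ and $qI+p\Pi$, respectively. Hence $\Gamma^t(0)\to\langle v,v'\rangle_\pi$. The equation for $\Gamma^{t+1}(d)$ involves only distances $d'\le d$, and the coefficient of $\Gamma^t(d)$ has modulus less than $1$. Induction on $d$ gives convergence to the unique solution of the limiting equation. This solution is zero if $v\ne v'$. ∎

**Remarks**:

1) The covariance of two functions $F,G$ of the symbols at distance $d$ is $\sum_{v\ne1}\langle F,v\rangle_\pi\langle G,v\rangle_\pi\Gamma_v(d)$. So we fix one $v\ne1$ from now on.

2) For Li's model, the edge equation is the recurrence of [Salgado-García & Ugalde, 2013]. The transition weights of [Mansilla & Cocho, 1998] count offspring pairs. They must be divided by $m$, as above, to give probabilities.

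3) In both cases $\Gamma$ is bounded, $b>0$, $|A(0)|<1$, and the zeros of $A$ are real and larger than $-1/q$.

## 3 Some Fundamental Mathematical Results.

Let $\Omega$ be the basin of attraction of $0$ under $f$. We use the standard facts about a quadratic polynomial with an attracting fixed point [Carleson & Gamelin, 1993]. The set $\Omega$ is a bounded Jordan domain containing the critical point. Its boundary is the Julia set $J$, and its exterior is the basin of $\infty$. The forward images of any nonempty relatively open subset of $J$ cover $J$.

The closed unit disc without the point $1$ lies in $\Omega$. Eq. (2.1) continues $H$ holomorphically to $\Omega$.

Let $W$ be the martingale limit of the branching process with offspring generating function $f$. It has mean $1$ and a continuous positive density on $(0,\infty)$. The function $\phi(s)=\mathbb Ee^{-sW}$ is entire [Harris, 1948], [Athreya & Ney, 1972], and

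$$\phi(ms)=f(\phi(s)),\qquad \phi(s)=1-s+s^2/m+\cdots .$$

**Definition 3.1**: Put $\Sigma(\theta)=\{s\ne0:|\arg s|<\theta\}$. Let $\Sigma=\Sigma(\pi/2+\omega)$ be the largest such sector that $\phi$ maps into $\Omega$. A *subsector* is a set $\{s\ne0:|\arg s|\le\theta\}$ with $\theta<\pi/2+\omega$.

**Lemma 3.2**: $0<\omega<\pi/2$.

**Proof**: The set $\phi^{-1}(\Omega)$ is open and invariant under $s\mapsto m^{\pm1}s$. It contains all small $s\ne0$ with $\operatorname{Re}s\ge0$, because there $|\phi|\le1$ and $\phi\ne1$. Compactness of $\{1\le|s|\le m,\ \operatorname{Re}s\ge0\}$ gives $\omega>0$. If $\omega$ were $\pi/2$, the entire function $\phi$ would be bounded. ∎

The angle $\omega$ depends only on $p$. Put $h=H\circ\phi$. On a subsector $\phi(s)\to0$ uniformly as $s\to\infty$, so $h$ is bounded there for $|s|\ge1$.

Let $r\in\{0,1,2\}$ be the order of vanishing of $A$ at $1$. Write

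$$A(\phi(s))=a\,s^rU(s),\quad U(0)=1,\qquad P(s)=\prod_{j\ge1}U(s/m^j).$$

The functions $U$ and $P$ are entire, and $P(ms)=U(s)P(s)$. If $r=0$, then $a=A(1)$ and $|a|<m$. In that case we define $\beta>0$ by $m^{-\beta}=|a|/m$. For Li's model this is (1.1).

**Proposition 3.3**: There are an entire function $R$ and a polynomial $Q$, both real on the real axis, such that $T=Ph-R$ satisfies in $\Sigma$

$$T(s)=Q(s)+a\,s^r\,T(ms). \tag{3.1}$$

a) If $r=0$, then $Q$ is zero or a monomial of degree $\beta-1$. On subsectors, $|T(s)|\le C|s|^{\beta-1}(1+|\ln|s||)$.

b) If $r\ge1$, then $\deg Q<r$. On subsectors, $P$, $R$ and $T$ are $O(1/(1+|s|))$.

**Proof**: By (2.1), $(Ph)(s)=bP(s)+as^r(Ph)(ms)$. It therefore suffices to solve

$$R(s)=bP(s)-Q(s)+as^rR(ms). \tag{3.2}$$

a) Write $P=\sum P_ns^n$ and take $R_n=bP_n/(1-am^n)$. If $am^n=1$ for some $n\ge0$, necessarily $n=\beta-1$, take instead $R_n=0$ and $Q=bP_ns^n$. Otherwise take $Q=0$. By (3.1), $|T(s)||s|^{1-\beta}$ changes by a bounded amount when $s$ is multiplied by $m$. This gives the bound.

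b) Let $\Delta_\sigma G(s)=(G(s)-G(\sigma))/(s-\sigma)$. On bounded holomorphic functions in $|s|<\rho$, this operator has norm at most $2/(\rho-|\sigma|)$. Hence, for all large $\rho$, the equation

$$R(s)=a^{-1}\big(\Delta_0^r(R-bP)\big)(s/m) \tag{3.3}$$

has a unique solution, by contraction. These solutions agree and define an entire function. It satisfies (3.2), with $-Q$ the Taylor polynomial of $R-bP$ of degree less than $r$.

For small $s$, Eq. (3.1) gives $|T(s)|\le C+\frac12|T(ms)|$, so $T$ is bounded near $0$. For large $s$ we have $|T(ms)|\le C(|T(s)|/|s|+1/|s|)$ and $|P(ms)|\le C|P(s)|/|s|$. So $T$ and $P$ are bounded, and then $O(1/|s|)$. The same follows for $R=Ph-T$. ∎

The next lemma is the source of our lower bounds. It is proved in Appendix A.

**Lemma 3.4**: $T$ has no holomorphic continuation to a sector $\Sigma(\theta)$ larger than $\Sigma$.

Let $G$ be holomorphic in $\Sigma$, with polynomial growth at infinity on subsectors. Put

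$$\check G(t)=\frac1{2\pi i}\int_{\mathcal H}G(s)e^{st}\,ds .$$

The path $\mathcal H$ arrives along $\arg s=-\theta$, passes to the right of $0$ on a small arc, and leaves along $\arg s=\theta$. Here $\pi/2<\theta<\pi/2+\omega$. Varying $\theta$ shows that $\check G$ is holomorphic in $\Sigma(\omega)$.

The transform annihilates polynomials. It sends $sG$, $G'$ and $G(ms)$ to $\check G'$, $-t\check G$ and $m^{-1}\check G(t/m)$. We also use two standard consequences of Cauchy's theorem.

(L1) If $G=O(|s|^{-\alpha})$ on subsectors, with $\alpha>0$, then $\check G(t)=O(t^{\alpha-1})$ for $t>0$, and $G$ is the Laplace transform of $\check G$.

(L2) If $G$ is holomorphic at $0$, then $\check G(t)$ decays exponentially as $t\to+\infty$.

Put $u=\check T$. This function is real on $(0,\infty)$.

**Lemma 3.5**: Let $\alpha=\beta$ if $r=0$, and $\alpha=1$ if $r\ge1$. Then $u$ has no holomorphic continuation to a sector $\Sigma(\omega')$, $\omega'>\omega$, satisfying $|u(t)|\le C|t|^{-\alpha}$.

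**Proof**: Take an integer $n>\alpha-1$. Then $T^{(n)}=O(|s|^{\alpha-1-n})$ on subsectors. For $r=0$ this follows from $T^{(n)}(s)=am^nT^{(n)}(ms)$, and for $r\ge1$ from Cauchy's estimate. By (L1),

$$(-1)^nT^{(n)}(s)=\int_0^\infty t^nu(t)e^{-st}\,dt . \tag{3.4}$$

If the continuation existed, rotating the ray of integration would continue $T^{(n)}$, and hence $T$, to $\Sigma(\pi/2+\omega')$. This contradicts Lemma 3.4. ∎

**Lemma 3.6**: Let $V=-\phi'/P$, fix $\theta$, and let $\mathcal H_\delta$ be the part of $\mathcal H$ in $|s|\le\delta$. For every small $\delta$ there is $\epsilon>0$ such that

$$\Gamma(d)=\frac1{2\pi i}\int_{\mathcal H_\delta}T(s)V(s)\phi(s)^{-d}\,ds+O(e^{-\epsilon d}). \tag{3.5}$$

Moreover, if $G$ is holomorphic in $|s|\le\delta$, then

$$\Big|\int_{\mathcal H_\delta}G\,\phi^{-d}\,ds\Big|\le Ce^{-\epsilon d}\max_{|s|\le\delta}|G| . \tag{3.6}$$

**Proof**: For (3.6), move the path to the chord joining its ends. On that chord $\ln|\phi|=\delta|\cos\theta|+O(\delta^2)>0$.

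Now take $\theta<\theta'<\pi/2+\omega$. Since $\phi'(0)=-1$, and since $\Omega$ contains the closed unit disc without $1$, it contains a domain

$$\{|z|<1+\eta,\ z\neq1,\ |\arg(1-z)|<\theta'\}.$$

In this domain, deform the contour of $\Gamma(d)=\frac1{2\pi i}\oint Hz^{-d}dz$ into the reversed path $\phi(\mathcal H_\delta)$, closed by an arc of the circle $|z|=|\phi(\delta e^{i\theta})|>1$. The arc contributes $O(e^{-\epsilon d})$. On the remaining part substitute $z=\phi(s)$ and $h=(T+R)/P$. The term with $R$ is exponentially small by (3.6). ∎

## 4 The Characteristic Exponents.

In this section $r=0$. Put $\varepsilon=0$ if $a>0$ and $\varepsilon=1$ if $a<0$. The solutions of $m^{-x}=a/m$ are

$$\beta_k=\beta+\frac{i\pi(2k+\varepsilon)}{L},\qquad k\in\mathbb Z .$$

We write $x!$ for Euler's integral $\int_0^\infty t^xe^{-t}dt$.

**Theorem 4.1**: There are constants $K_k$ and polynomials $B_l$, with $B_0=1$, such that for every $M\ge1$

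$$\Gamma(d)=\sum_{l=0}^{M-1}\ \sum_{k\in\mathbb Z}\frac{K_kB_l(\beta_k)}{d^{\,\beta_k+l}}+O(d^{-\beta-M}). \tag{4.1}$$

For any integer $n>\beta-1$,

$$K_k=\frac{(-1)^n\,b}{L\,(n-\beta_k)!}\int_0^\infty P^{(n)}(s)\,s^{\,n-\beta_k}\,ds . \tag{4.2}$$

Infinitely many $K_k$ are nonzero. More precisely,

$$\limsup_{|k|\to\infty}|K_k|^{1/|k|}=e^{-2\pi\omega/L}>e^{-\pi^2/L}. \tag{4.3}$$

**Proof**: I- *The constants.* Transforming (3.1) gives $u(mt)=(a/m)u(t)$. So $\Psi(x)=m^{\beta x}u(m^x)$ is holomorphic in $|\operatorname{Im}x|<\omega/L$ and satisfies $\Psi(x+1)=(-1)^\varepsilon\Psi(x)$. Its Fourier series defines the $K_k$:

$$u(t)=t^{-\beta}\Psi(\log_mt)=\sum_kK_kt^{-\beta_k}. \tag{4.4}$$

The width of the strip shows that the upper limit in (4.3) is at most $e^{-2\pi\omega/L}$. If it were smaller, the series would continue $u$ to a larger sector with the bound $C|t|^{-\beta}$. Lemma 3.5 forbids this. Together with Lemma 3.2, this proves (4.3).

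II- *Their values.* We have $a^jP(m^js)=P(s)\prod_{i<j}A(\phi(m^is))$. Since $|A(0)|<1$, this decays geometrically in $j$, locally uniformly in $\Sigma$. Hence $Ph=b\sum_{j\ge0}a^jP(m^js)$.

Next differentiate (3.2) $n$ times and iterate it towards the origin, using $|a|m^n>1$. This gives $R^{(n)}=-b\sum_{j<0}(am^n)^jP^{(n)}(m^js)$. Therefore

$$T^{(n)}(s)=b\sum_{j\in\mathbb Z}(am^n)^jP^{(n)}(m^js). \tag{4.5}$$

By (3.4) and (4.4), the left side also equals $(-1)^n\sum_kK_k(n-\beta_k)!\,s^{\beta_k-n-1}$. Multiply both expressions by $s^{n-\beta_k}$ and integrate over $[1,m]$. Since $am^{\beta_k-1}=1$, we obtain (4.2).

III- *The expansion.* Put $\chi(s)=-s-\ln\phi(s)=-ps^2/(2m)+\cdots$. Then $V\phi^{-d}=e^{ds}Ve^{d\chi}$. Expand

$$V(s)e^{d\chi(s)}=\sum_{j\ge0}e_j(d)s^j,\qquad e_j(d)=\sum_{i\le j/2}e_{j,i}\,d^{\,i}.$$

For $|s|\le\delta$, the remainder after $N$ terms is at most $C_N(\sqrt d\,|s|)^Ne^{Cd|s|^2}$. When $|s|\le\frac12d^{-1/2}$, this follows from Cauchy's estimate on the circle of radius $d^{-1/2}$. Otherwise it follows by bounding each term separately.

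In (3.5) take the small arc of radius $1/d$, and take $C\delta<\frac12|\cos\theta|$. By Proposition 3.3a), the remainder contributes $O(d^{-\beta-N/2}\ln d)$. In the other terms we may replace $\mathcal H_\delta$ by $\mathcal H$ with an exponentially small error. Thus

$$\Gamma(d)=\sum_{j<N}e_j(d)\,u^{(j)}(d)+O(d^{-\beta-N/2}\ln d).$$

Take $N=2M+1$, differentiate (4.4), and collect powers of $d$. This gives (4.1), with

$$B_l(x)=\sum_{j=l}^{2l}(-1)^je_{j,j-l}\;x(x+1)\cdots(x+j-1).\qquad∎$$

**Remark**: The first correction is

$$B_1(x)=\Big(\frac2m-\frac{A'(1)}{qA(1)}\Big)x-\frac{p}{2m}\,x(x+1).$$

**Corollary 4.2**: The limit points of $d^\beta\Gamma(d)$ form the interval $\Psi(\mathbb R)$, which has positive length. Bounds $c_1d^{-\beta}\le|\Gamma(d)|\le c_2d^{-\beta}$ with $c_1>0$ hold for large $d$ if and only if $\Psi$ has no real zero. In all cases $-\ln|\Gamma(d)|/\ln d\to\beta$ along a set of density one.

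**Proof**: We have $d^\beta\Gamma(d)=\Psi(\log_md)+O(1/d)$, and $\Psi$ is nonconstant by (4.3). The sequence $\log_md$ tends to infinity with increments tending to $0$. This proves the first two claims. Being analytic, $\Psi$ has finitely many zeros in a period. So the $d$ with $|\Psi(\log_md)|<1/\ln d$ have density zero. ∎

## 5 Upper and Lower Bounds at the Singular Probabilities.

Now let $r\ge1$. Table I lists these cases for Li's model.

**TABLE I. The singular cases of Li's model.**

| Correlation | $p$ | $m$ | $r$ | $a$ |
|---|---|---|---|---|
| bulk | 2/3 | 4/3 | 2 | 1/12 |
| edge | 1/2 | 3/2 | 1 | −1/4 |
| edge | 2/3 | 4/3 | 1 | 1/9 |

In this section no constant depends on $d$, $n$ or $N$. Put

$$c=\frac rL,\qquad \nu=\frac{\ln|a|}r-\frac L2,\qquad \gamma_N=\exp\Big(\frac{N^2}{2c}+\nu N\Big).$$

Iterating (3.1) $j$ times gives, with $N=rj$,

$$T(s)=Q_j(s)\pm\gamma_Ns^NT(m^js),\qquad Q_j(s)=\sum_{i<j}a^im^{ri(i-1)/2}s^{ri}Q(m^is). \tag{5.1}$$

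The coefficient of $s^n$ in $Q_j$ is $O(\gamma_n)$. Since $T$ is bounded on subsectors, Cauchy's estimate for the last term of (5.1) gives

$$T^{(n)}(0+)=O(n!\,\gamma_n). \tag{5.2}$$

Transforming (5.1) gives

$$u(t)=\pm\gamma_N\,m^{-j(N+1)}\,u^{(N)}(t/m^j). \tag{5.3}$$

For $j=1$ this is an advanced functional-differential equation of the kind studied in [Kato & McLeod, 1971]. Decay on the scale $\exp(-\frac c2\ln^2(t/\ln t))$ is familiar there. We must show that our particular solution attains it, and find the next term.

**Lemma 5.1**: Let $I_N=\int_0^\infty|u(t)|t^Ndt$ and $M_N=\sum_d|\Gamma(d)|d^N$. Then

$$\limsup_N\Big(\frac{I_N}{N!\,\gamma_N}\Big)^{1/N}\ge\frac1{\sin\omega},\qquad \limsup_N\Big(\frac{M_N}{N!\,\gamma_N}\Big)^{1/N}\ge\frac1{\sin\omega}.$$

**Proof**: Suppose that $I_N\le CN!\gamma_N\lambda^{-N}$ for large $N$, where $\sin\omega<\lambda<1$. Put $J_n=\int_0^\infty|u^{(n)}(x)|x^ndx$. By (5.3), $J_N=I_N/\gamma_N$ whenever $r$ divides $N$.

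Since $T$ is bounded, $u^{(n)}(x)\to0$ as $x\to\infty$. So $|u^{(n)}(x)|\le\int_x^\infty|u^{(n+1)}|$. This yields

$$\frac{J_n}{n!}\le\frac{J_{n+1}}{(n+1)!},\qquad |u^{(n)}(x)|\le x^{-n-1}J_{n+1}.$$

Consequently $|u^{(n)}(x)|\le C(n+1)!\,(\lambda x)^{-n-1}$ for all $n\ge0$ and $x>0$.

Choose $\omega'>\omega$ with $\sin\omega'<\lambda$. The Taylor series continue $u$ to the discs $|t-x|\le x\sin\omega'$, with the bound $C/x$. These discs cover $\Sigma(\omega')$, which contradicts Lemma 3.5. The first inequality follows.

For the second we may assume that every $M_N$ is finite. Let $S_n$ be a sum of $n$ independent copies of $W$. For $s>0$ we have $T+R=P\sum_d\Gamma(d)\phi^{d-1}$. By (L1) with $\alpha=1/2$ and the uniqueness of Laplace transforms,

$$u+\check R=\sum_d\Gamma(d)\;\check P*\operatorname{Law}(S_{d-1}).$$

By (L1) and (L2), both $\check P$ and $\check R$ are integrable against $e^{\tau_0t}$ for small $\tau_0>0$. Given $\epsilon>0$, choose $\tau_0$ so small that also $\phi(-\tau)\le e^{(1+\epsilon)\tau}$ for $0\le\tau\le\tau_0$.

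Apply the inequality $x^N\le(N/e\tau)^Ne^{\tau x}$ with $\tau=\min(\tau_0,N/d)$. Since $\tau d\le N$, it gives

$$\int_0^\infty|\check P(y)|\,\mathbb E(y+S_{d-1})^N\,dy\le Ce^{\epsilon N}\max(d,N/\tau_0)^N .$$

Hence $I_N\le Ce^{\epsilon N}(M_N+C^NN!)$. Since $\gamma_N^{1/N}\to\infty$ and $\epsilon$ is arbitrary, the second inequality follows from the first. ∎

**Theorem 5.2**: If $r\ge1$, then

$$\limsup_{d\to\infty}\ \frac{1}{\ln d}\left(\ln|\Gamma(d)|+\frac r{2L}\ln^2\frac d{\ln d}\right)=\frac{\ln|a|}L-\frac r2-1+\frac rL\ln\frac r{eL\sin\omega}. \tag{5.4}$$

Moreover, $\Gamma(d)$ changes sign infinitely often.

**Proof**: Put $\ell=\ln d$, $X=\ell-\ln\ell$ and

$$\kappa(\lambda)=c\Big(\nu+\ln\frac{c}{e\lambda}\Big)-1 .$$

The right side of (5.4) is $\kappa(\sin\omega)$.

I- *Upper bound.* Let $0<\lambda<\sin\omega$. Choose $\theta$ with $|\cos\theta|>\lambda$. Then choose $\delta$ so that $|\phi(xe^{\pm i\theta})|\ge e^{\lambda x}$ for $0\le x\le\delta$.

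Insert (5.1) in (3.5), taking for $N$ a multiple of $r$ with $N=cX+O(1)$. By (3.6), the polynomial $Q_j$ contributes at most $e^{O(\ell^2)-\epsilon d}$, which is negligible. In the other term shrink the small arc to the origin. That term is at most

$$C\gamma_N\int_0^\infty x^Ne^{-\lambda dx}\,dx=C\gamma_N\,N!\,(\lambda d)^{-N-1}.$$

By Stirling's formula, the logarithm of this quantity is

$$\frac{N^2}{2c}+N\Big(\nu+\ln\frac N{e\lambda}-\ell\Big)-\ell+O(\ln\ell)=-\frac c2X^2+\kappa(\lambda)\,\ell+O(\ln\ell).$$

Now let $\lambda\uparrow\sin\omega$.

II- *Lower bound.* Suppose that the upper limit is smaller than $\kappa(\sin\omega)$. Then it is smaller than $\kappa(\lambda)-\eta$ for some $\lambda>\sin\omega$ and $\eta>0$. Put $N'=N+\kappa(\lambda)+1$. For $d\ge3$,

$$|\Gamma(d)|d^N\le Cd^{-1-\eta}e^{\Phi(\ell)},\qquad \Phi(\ell)=-\frac c2X^2+N'X+N'\ln\ell .$$

Fix $\epsilon>0$ and let $N$ be large. The derivative $\Phi'=N'-cX(1-1/\ell)$ is negative for $\ell\ge(1+\epsilon)N/c$. Therefore

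$$\sup_{\ell\ge1}\Phi\le\frac{N'^2}{2c}+N'\ln\frac{(1+\epsilon)N}c=\ln\gamma_N+N\ln\frac{(1+\epsilon)N}{e\lambda}+O(\ln N).$$

Summing over $d$ gives $\limsup(M_N/N!\gamma_N)^{1/N}\le1/\lambda$. This contradicts Lemma 5.1.

III- *Sign.* By part I, $h$ is smooth on $[0,\infty)$, and

$$(-1)^Nh^{(N)}(0)=\sum_d\Gamma(d)\,\mathbb ES_{d-1}^N .$$

Also $h=(T+R)/P$, and the Taylor coefficients of $R$ and $1/P$ grow at most geometrically. Using (5.2), $\gamma_{N-k}\le\gamma_N/\gamma_k$ and $\sum_kC^k/\gamma_k<\infty$, we obtain $h^{(N)}(0)=O(N!\gamma_N)$.

Suppose that $\Gamma(d)$ has constant sign for large $d$. The finitely many other terms come from an entire function and contribute $O(N!)$. Jensen's inequality gives $\mathbb ES_{d-1}^N\ge(d-1)^N$, which is at least $d^N/e$ for $d>N$. The terms with $d\le N$ contribute $O(N^{N+1})$ to $M_N$. Hence $M_N=O(N!\gamma_N)$. This contradicts Lemma 5.1, because $\sin\omega<1$. ∎

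## 6 The Sign of the Major Contributing Term.

**Theorem 6.1**: In Li's model:

a) The bulk amplitude $\Psi$ is strictly positive for $0<p\le1/2$.

b) The edge amplitude takes both signs for $1/2<p<2/3$.

c) There is $\eta>0$ such that the edge amplitude takes both signs for $1/2-\eta<p<1/2$, and the bulk amplitude takes both signs for $2/3-\eta<p<2/3$.

**Proof**: a) Here $A/a$ is a nonconstant probability generating function. So $P$ is the Laplace transform of $Y=\sum_{j\ge1}m^{-j}Y_j$. The $Y_j$ are independent, and each is a sum of a random number of copies of $W$, that number having generating function $A/a$. Comparing (3.4) with (4.5) gives

$$u(t)\,dt=b\sum_{j\in\mathbb Z}a^j\operatorname{Law}(m^jY)\qquad\text{on }(0,\infty).$$

With positive probability $Y_1$ contains a copy of $W$. So $\operatorname{Law}(Y)$ dominates a positive multiple of $\operatorname{Law}(W/m+Y')$, with $Y'\ge0$ independent of $W$. The density of the latter is bounded below on every compact interval far enough from $0$. Thus $u(t)>0$ for large $t$, and $\Psi>0$.

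b) Here $a<0$. So $\Psi(x+1)=-\Psi(x)$, and $\Psi\not\equiv0$.

c) Let $p_0$ be $1/2$ at the edge and $2/3$ in the bulk. A subscript $0$ denotes the objects of Secs. 3 and 5 at $p=p_0$. Let $r$ be their order of vanishing, which is $1$ and $2$ respectively.

For $p$ slightly below $p_0$ we have $a=A(1)>0$. The polynomial $A$ has a zero of order $r$ slightly below $1$. Write this zero as $\phi(\sigma)$, so that $\sigma\downarrow0$ as $p\uparrow p_0$. Put

$$A(\phi(s))=\tilde a\,(s-\sigma)^r\tilde U(s),\quad \tilde U(0)=1,\qquad \tilde P(s)=\prod_{j\ge1}\tilde U(s/m^j).$$

Define $\tilde R$ by (3.3), with $\tilde a$, $\tilde P$ and $\Delta_\sigma$ in place of $a$, $P$ and $\Delta_0$. Then $\tilde T=\tilde Ph-\tilde R$ satisfies

$$\tilde T(s)=\tilde Q(s)+a(1-s/\sigma)^r\,\tilde T(ms),\qquad\deg\tilde Q<r. \tag{6.1}$$

Since $a<1/2$ near $p_0$, the proof of Proposition 3.3b) gives $\tilde T=O(1/(1+|s|))$ on subsectors. So $\tilde T$ is the Laplace transform of its inverse transform $\tilde u$.

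We also have $\tilde T\to T_0$ pointwise on $(0,\infty)$ as $p\uparrow p_0$. Indeed, the Poincaré function $\phi$ depends continuously on $p$, locally uniformly in $s$, and the contraction defining $\tilde R$ is uniform. Finally, the coefficients of $H$ are continuous in $p$ and bounded by $1$.

Now compare $\tilde u$ with $u$ for fixed $p$. We have $P=\tilde PZ$, where $Z(s)=\prod_{j\ge1}(1-s/\sigma m^j)^r$. So near $0$ the difference $\tilde T-T$ is a holomorphic function plus

$$T\,(1/Z-1)=O(|s|^\beta|\ln|s||).$$

Integrating along $\mathcal H$ with an arc of radius $1/t$ gives

$$\tilde u(t)=t^{-\beta}\Psi(\log_mt)+O(t^{-\beta-1}\ln t). \tag{6.2}$$

Transforming (6.1) gives $\tilde u(t)=m^{-\beta}(1-\sigma^{-1}\frac d{dt})^r[\tilde u(t/m)]$. The derivatives of $\tilde u$ are bounded at infinity, so integration by parts inverts the differential operator:

$$\tilde u(t)=m^\beta\,\mathbb E\,\tilde u(mt+\xi). \tag{6.3}$$

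Here $\xi$ is a sum of $r$ independent exponential variables of rate $\sigma$.

Suppose that $\Psi\ge0$, and put $g(t)=\sup_{y\ge t}\max(-\tilde u(y),0)$. By (6.3), $g(t)\le m^{j\beta}g(m^jt)$ for all $j$. By (6.2), the right side tends to $0$. Hence $\tilde u\ge0$ on all of $(0,\infty)$, and $\tilde T$ is completely monotone. In the same way, $-\tilde T$ is completely monotone if $\Psi\le0$.

If c) were false, one of these alternatives would hold along a sequence $p\uparrow p_0$. Pointwise limits preserve complete monotonicity, so $T_0$ or $-T_0$ would be completely monotone. By Bernstein's theorem, $u_0$ would have constant sign. Then (5.2) would give $I_N=|T_0^{(N)}(0+)|=O(N!\gamma_N)$, contrary to Lemma 5.1. ∎

## 7 Discussion.

Theorem 4.1 gives an exact form to the multiscaling proposed in [Mansilla & Cocho, 1998]. The characteristic exponents are the numbers $\beta_k+l$. For two symbols the leading ones share their real part, so they produce a periodic modulation in $\ln d$.

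For the four nucleotides, each nontrivial eigenvalue $\mu$ of $\Pi$ with $2q+p\mu\ne0$ gives such a family in the bulk, with real part

$$2-\frac{2\ln|2q+p\mu|}{\ln m}.$$

Up to three different leading real exponents can therefore coexist.

The conjecture of [Salgado-García & Ugalde, 2013] has two parts, with different answers. Their exponent, read with absolute values as in (1.1), is correct for every $p\ne1/2,2/3$, by Corollary 4.2. Their two-sided bound fails, even for $|\Gamma|$, throughout $(1/2-\eta,1/2)\cup(1/2,2/3)$, by Theorem 6.1. Theorem 5.2 proves and quantifies the fast decay that they observed at the two remaining points.

Some questions remain. We have no closed formula for the angle $\omega$. We have not shown that every single $K_k$ is nonzero, and we have not found the full set of $p$ for which $\Psi$ has a zero. The oscillations may be numerically small, and we make no comparison with sequence data.

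## 8 Conclusion.

We have determined the decay of the bulk and edge correlations of the expansion-modification system for all mutation probabilities. Either it is a power law carrying infinitely many complex exponents, with a complete expansion, or it is the oscillating decay (5.4). It is never asymptotic to a pure power.

## Appendix A: The Proof of Lemma 3.4.

Propagating a continuation along the boundary is the idea used for Mahler equations in [Randé, 1992]. We give the full argument for our case.

Call $z\in J$ *regular* if some meromorphic function near $z$ agrees with $H$ at all nearby points of $\Omega$. Suppose that $T$ continues to a larger sector.

I- *Some point is regular.* The function $(T+R)/P$ continues $h$ meromorphically. By the maximality of $\Sigma$, there is $s_0\ne0$ on its boundary with $z_0=\phi(s_0)\in J$. Dividing $s_0$ by a power of $m$, we may assume that $\phi$ is injective near $s_0$.

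We obtain a meromorphic function on a disc $D$ centred at $z_0$. It agrees with $H$ on an open subset of $\Omega$ accumulating at $z_0$. Since $\Omega$ is a Jordan domain, all points of $\Omega$ close enough to $z_0$ lie in one component of $\Omega\cap D$. By the identity theorem, $z_0$ is regular.

II- *Every point is regular.* The regular points form an open subset of $J$. This subset is forward invariant, because $H\circ f=(H-b)/A$, $f^{-1}(\Omega)=\Omega$, and $f'\ne0$ on $J$. Hence it is all of $J$. By compactness, the local continuations exist on discs of a fixed radius. After shrinking these discs they agree on overlaps, so $H$ is meromorphic near $\overline\Omega$.

III- *$H$ is meromorphic in $\mathbb C$.* Let $\mathcal G$ be the Green function of $\overline\Omega$, so that $\mathcal G\circ f=2\mathcal G$. Put $\Omega_\eta=\{\mathcal G<\eta\}$. These sets are connected neighbourhoods of $\overline\Omega$. The map $f:\Omega_\eta\to\Omega_{2\eta}$ is the quotient by the involution $z\mapsto-p/q-z$.

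Suppose that $H$ is meromorphic in $\Omega_\eta$. Then $(H-b)/A$ is invariant under the involution, since it is invariant in $\Omega$. It therefore descends to $\Omega_{2\eta}$, where it continues $H$. Repeating this step, we cover $\mathbb C$.

IV- *There are no poles.* We have $[0,1)\subset\Omega$. Also $[-p/q,0]\subset\Omega$, because $pz\le f(z)\le0$ on this interval. By the involution, $(-1/q,1)\subset\Omega$. So every zero of $A$ outside $\Omega$ lies in $[1,\infty)$.

Poles of $H$ lie outside $\Omega$. By (2.1), a preimage of a pole is again a pole, unless it lies in $[1,\infty)$. The two preimages of any point have sum $-p/q$, so one of them has negative real part. Thus, if there is a pole, there is a pole $w\notin[1,\infty)$.

Since $f$ maps $[1,\infty)$ into itself, every point of $f^{-j}(w)$ is then a pole. There are $2^j$ such points, because the critical orbit stays in $\Omega$. They lie in a bounded set independent of $j$. This is impossible for a meromorphic function.

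V- *Contradiction.* So $H$ is entire. For large $\rho$, every $w$ with $|w|=\rho$ equals $f(z)$ for some $z$ with $|z|\le\rho$ and $|A(z)|\ge2$. By (2.1),

$$\max_{|w|\le\rho}|H|\le\tfrac12\Big(\max_{|w|\le\rho}|H|+b\Big).$$

Hence $H$ is bounded, and therefore constant. Since $A$ is nonconstant, (2.1) forces $H=0$ and $b=0$, which is false. ∎
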